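\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title[Ancient solutions on $\RP^3$ bundles]
{An Elementary Construction of Ancient Solutions on $\RP^3$ Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Wang on Type I,
$\kappa$-noncollapsed ancient Ricci flows on $\RP^3$ bundles over a product of
two positive quaternionic K\"ahler manifolds. The solutions are found by
trapping flow lines of a planar system in a rectangle and two triangles. The
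proof needs no linearization, no case distinctions, and no convergence theory
for the Ricci flow.
\end{abstract}

\maketitle

\section{\bf Introduction}

Ancient solutions serve as models for the singularities of the Ricci flow, and
fibre bundles supply many compact examples. Bakas, Kong, and Ni \cite{BKN12}
found such solutions on circle bundles over Fano K\"ahler-Einstein manifolds and
on $\SO(3)$ bundles over quaternionic K\"ahler (QK) manifolds. Lu and Wang
extended both constructions to bases which are products \cite{LW17, LW20}. The
purpose of this paper is to give an elementary proof of the Main Theorem of
\cite{LW20}.

To state it, let $M_1$ and $M_2$ be compact QK manifolds with positive scalar
curvature, and let $P_i \to M_i$ be their canonical principal $\SO(3)$ bundles.
The quotient $\bar P = (P_1 \times P_2)/\Delta\SO(3)$ is an $\RP^3$ bundle over
$M_1 \times M_2$. As in \cite{LW20}, two Ricci flows count as {\em distinct} if
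they are not related by a time translation and a parabolic rescaling.

\vskip .3cm
\noindent{\bf Main Theorem.} {\em For every choice of $M_1$ and $M_2$, the
bundle $\bar P$ carries non-proportional Einstein metrics $g_\eta$ and $g_\xi$,
together with

\noindent {\rm (i)} a continuous $1$-parameter family of pairwise distinct
ancient Ricci flows $g(t)$, $t \le 0$, such that $|t|^{-1} g(t) \to g_\eta$
smoothly as $t \to -\infty$;

\noindent {\rm (ii)} two distinct ancient Ricci flows $g(t)$, $t \le 0$, such
that $|t|^{-1} g(t) \to g_\xi$ smoothly as $t \to -\infty$.

\noindent None of these flows is Einstein. Each is of Type I as
$t \to -\infty$, is $\kappa$-noncollapsed at all scales for some $\kappa > 0$,
and has positive Ricci curvature for all $t \le 0$.}
\vskip .3cm

The proof in \cite{LW20} reduces the flow to a planar system and applies the
Hartman-Grobman Theorem at the two Einstein metrics, which were found by Wang
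\cite{Wa92}. These metrics are known only implicitly, so the signs of the
eigenvalues are the main difficulty. One point is treated by numerical estimates
in five cases, the other by the geometry of two ellipses and Perron-Frobenius
theory. The Type I bound is then derived from Perelman's pseudolocality theorem
and Hamilton's compactness theorem.

There is also a general route through instability. The Einstein metrics on
$\bar P$ are linearly unstable \cite{WW18}, and unstable Einstein metrics are
backwards limits of ancient flows; see \cite{Kr15, CL25}, and \cite{BLS19} for
the homogeneous case. That route needs a second variation computation followed
by an abstract existence theorem.

Our argument uses no spectral information. We write the planar system as
\[
x_i' = x_i \big( E(x_1,x_2) - h_i(x_i) \big), \qquad i = 1,2,
\]
and exploit the fact that $E$, $h_1$, and $h_2$ are increasing on the unit
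square. Three evaluations of one function of one variable give the Einstein
points $\eta$ and $\xi$. In the rectangle below $\eta$, the smaller of
$h_1(x_1)$ and $h_2(x_2)$ increases along the flow, and this gives (i), with
explicit initial metrics. In each of two triangles with vertex $\xi$, the ratio
$x_1/x_2$ is monotone and one flow line cannot escape, and this gives (ii). The
geometric properties follow because, up to scale, each flow stays in a compact
family of metrics.

The reduction to a planar system is taken from \cite{LW20}, where invariant
regions and a monotone quantity are also used to study the flow lines tending to
$\eta$. Reducing the Einstein equations to one scalar equation is an idea of
\cite{Wa92}. The dynamical ideas are classical: the order preservation of
cooperative systems \cite{Sm95}, LaSalle's invariance principle \cite{La60}, and
Wa\.zewski's shooting argument \cite{Wz47}. We prove the few lines of each that
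we need. We do not discuss the results of \cite{LW20} on finite time
singularities or on three or more factors.

The paper is arranged as follows. In \S\ref{sec:ode} we derive the planar system
and find the Einstein points (Lemma \ref{lem:einstein}). In \S\ref{sec:exist} we
construct the flow lines converging to them (Theorem \ref{thm:lines}). In
\S\ref{sec:geom} we establish the properties of the corresponding Ricci flows
(Theorem \ref{thm:geom}) and deduce the Main Theorem.

\section{\bf Ricci flow on $\bar P$ and its Einstein metrics}\label{sec:ode}

\subsection{Connection metrics and their Ricci curvature}

Let $\dim M_i = 4n_i$, where we may assume $1 \le n_1 \le n_2$. As usual, in
dimension $4$ a QK manifold means a self-dual Einstein manifold. Scale the QK
metrics so that $\Rc_{g_i} = 4(n_i+2)\, g_i$, and let $\sigma$ be the
bi-invariant metric of constant curvature $1$ on $\SO(3) = \RP^3$. We recall
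from \cite[Chapter 14]{Be87} that the Levi-Civita connection of $g_i$ induces a
connection on $P_i$ whose curvature is parallel and equals
$2\sum_{\alpha=1}^3 g_i(J_\alpha \cdot, \cdot)\, e_\alpha$. Here
$J_1, J_2, J_3$ is a local quaternionic frame and $e_1, e_2, e_3$ is a
$\sigma$-orthonormal basis of $\mathfrak{so}(3)$.

These connections split $T\bar P$ as $V \oplus H_1 \oplus H_2$, where $V$ is
vertical and $H_i$ is the horizontal lift of $TM_i$. For $x = (x_1, x_2)$ with
$x_1, x_2 > 0$, define a metric on $\bar P$ by
\[
G_x = \sigma \oplus x_1^{-1} g_1 \oplus x_2^{-1} g_2 .
\]
The following formula is the two-factor case of \cite[(2.1), (2.2)]{Wa92}. We
include the computation in order to fix the constants.

\begin{lemma}\label{lem:ricci}
The Ricci endomorphism of $G_x$ is multiplication by $2E(x)$ on $V$ and by
$2h_i(x_i)$ on $H_i$, where
\[
E(x) = 1 + 2n_1 x_1^2 + 2n_2 x_2^2, \qquad h_i(x_i) = 2(n_i+2)\,x_i - 3x_i^2 .
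\]
\end{lemma}

\begin{proof}
The projection to $M_1 \times M_2$ is a Riemannian submersion with totally
geodesic fibres. Since the curvature of the connection is parallel, there are no
mixed Ricci terms between $V$ and $H_1 \oplus H_2$. For $U$ vertical, $X$
horizontal, and an orthonormal horizontal frame $\{X_k\}$, O'Neill's formulas
\cite[9.36]{Be87} read
\begin{align*}
\Rc(U,U) &= \Rc_{\rm fibre}(U,U) + \textstyle\sum_{j,k} \langle A_{X_j}X_k, U\rangle^2, \\
\Rc(X,X) &= \Rc_{\rm base}(X,X) - 2 \textstyle\sum_k |A_X X_k|^2 .
\end{align*}
The tensor $A$ is, up to sign, half the curvature of the connection. Thus
$A_XY = 0$ for $X \in H_1$ and $Y \in H_2$, while for $X, Y \in H_i$ we have
$A_X Y = x_i \sum_\alpha \langle J_\alpha X, Y\rangle\, U_{i\alpha}$, with
$U_{i1}, U_{i2}, U_{i3}$ an orthonormal basis of $V$. For unit vectors $U \in V$
and $X \in H_i$ this gives $\Rc(U,U) = 2 + 4n_1x_1^2 + 4n_2x_2^2$ and
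$\Rc(X,X) = 4(n_i+2)x_i - 6x_i^2$.
\end{proof}

\subsection{Ricci flow on $\bar P$: a planar system}

Put $\tau = -t$. By Lemma \ref{lem:ricci}, the metrics
$\bar g(\tau) = a(\tau)\, G_{x(\tau)}$ satisfy the backwards Ricci flow equation
$\partial_\tau \bar g = 2\Rc_{\bar g}$ if and only if
\begin{equation}\label{eq:flow}
\frac{da}{d\tau} = 4E(x), \qquad
\frac{d}{d\tau} \ln \frac{a}{x_i} = \frac{4h_i(x_i)}{a}, \quad i = 1,2 .
\end{equation}
Introduce a variable $u$ by $d\tau = \frac14 a\, du$. Then \eqref{eq:flow}
becomes $d(\ln a)/du = E(x)$ together with
\begin{equation}\label{eq:ode}
\frac{dx_i}{du} = x_i \big( E(x) - h_i(x_i) \big), \qquad i = 1,2 .
\end{equation}
In the notation of \cite{LW20}, $x_i = 2q_iY_i$. The coordinate axes are
invariant under \eqref{eq:ode}, and we consider only solutions with
$x_1, x_2 > 0$. The stationary points $p$ of this kind are given by
$h_1(p_1) = h_2(p_2) = E(p)$, which says that $G_p$ is Einstein. We call them
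{\em Einstein points}. By uniqueness, a nonconstant solution never meets an
Einstein point.

\subsection{The Einstein points}

The function $h_i$ has positive derivative on $[0,1)$ and maps $[0,1]$ onto
$[0, 2n_i+1]$. Let $\gamma_i : [0, 2n_i+1] \to [0,1]$ be its inverse. For
$0 \le s \le 2n_1+1$ set
\[
\gamma(s) = (\gamma_1(s), \gamma_2(s)), \qquad \phi(s) = E(\gamma(s)) - s .
\]
If $\phi(s) = 0$, then $\gamma(s)$ is an Einstein point.

\begin{lemma}\label{lem:einstein}
The function $\phi$ has zeros $s_-$ and $s_+$ with
$0 < s_- < s_+ < 2n_1+1$ and $\phi > 0$ on $[0, s_-)$. Hence
$\eta = \gamma(s_-)$ and $\xi = \gamma(s_+)$ are different Einstein points in
$(0,1)^2$.
\end{lemma}

\begin{proof}
We have $\phi(0) = 1$. Since $\gamma_1(2n_1+1) = 1$, we also have
$\phi(2n_1+1) = 2n_2\,\gamma_2(2n_1+1)^2 > 0$. Next,
\[
h_i\Big(\frac{1}{n_i+2}\Big) = 2 - \frac{3}{(n_i+2)^2} > \frac32,
\qquad \text{so} \qquad \gamma_i\Big(\frac32\Big) < \frac{1}{n_i+2} .
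\]
As $(n+2)^2 \ge 8n$, it follows that
\[
\phi\Big(\frac32\Big) < \frac{2n_1}{(n_1+2)^2} + \frac{2n_2}{(n_2+2)^2} - \frac12 \le 0 .
\]
Take $s_-$ to be the first zero of $\phi$ and $s_+$ to be a zero in
$(\frac32, 2n_1+1)$.
\end{proof}

\section{\bf Flow lines converging to the Einstein points}\label{sec:exist}

\subsection{Two preliminary lemmas}

For an Einstein point $p$ define the open sets
\[
Q^-(p) = (0,p_1) \times (0,p_2), \qquad Q^+(p) = (p_1,\infty) \times (p_2,\infty).
\]

\begin{lemma}\label{lem:quadrant}
Let $Q$ be $Q^-(p)$ or $Q^+(p)$. A solution of \eqref{eq:ode} which meets
$\overline{Q} \setminus \{p\}$ lies in $Q$ at all later times for which it is
defined.
\end{lemma}

\begin{proof}
Let $\{i,j\} = \{1,2\}$. On the line $x_i = p_i$ we have
$dx_i/du = p_i\,(E(x) - E(p))$, which has the sign of $x_j - p_j$. So the vector
field points strictly into $Q$ at every boundary point other than $p$ and the
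points on the axes. The solution meets none of these exceptional points.
\end{proof}

\begin{lemma}\label{lem:lasalle}
Let $K$ be a compact set containing an Einstein point $p$. Suppose that a
continuous function $L : K \to \R$ increases strictly along every solution arc
of \eqref{eq:ode} in $K \setminus \{p\}$. Then a solution which stays in $K$ for
all $u \ge 0$ converges to $p$.
\end{lemma}

\begin{proof}
The function $L(x(u))$ is monotone and bounded, so it has a limit $c$. Suppose
that $x(u_k) \to z$ for some sequence $u_k \to \infty$. By continuous
dependence, the solution starting at $z$ is the limit of the solutions
$x(u_k + \cdot)$. It therefore stays in $K$, and $L \equiv c$ along it. This
forces $z = p$.
\end{proof}

\subsection{Existence of the flow lines}

\begin{theorem}\label{thm:lines}
{\rm (i)} Every solution of \eqref{eq:ode} starting in $Q^-(\eta)$ stays there
for all $u \ge 0$ and converges to $\eta$. This applies to the initial points
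\begin{equation}\label{eq:family}
x(0) = \Big( \frac{1}{2n_1+4},\, \frac{1}{\lambda} \Big), \qquad \lambda \ge 2n_2+4,
\end{equation}
which lie on pairwise different flow lines.

\noindent {\rm (ii)} There are two nonconstant solutions, on different flow
lines, which stay in $(0,1)^2$ for all $u \ge 0$ and converge to $\xi$.
\end{theorem}

\begin{proof}
(i) On the rectangle $R = (0,\eta_1] \times (0,\eta_2]$ consider
\[
L(x) = \min\{ h_1(x_1),\, h_2(x_2) \}.
\]
Let $x \in R \setminus \{\eta\}$ and $s = L(x)$. Then $0 < s < s_-$ and
$x_i \ge \gamma_i(s)$ for both $i$, so by Lemma \ref{lem:einstein}
\[
E(x) \ge E(\gamma(s)) > s .
\]
Hence $dx_i/du > 0$ for each index $i$ at which the minimum is attained. Thus
$L$ has positive right derivative, and so increases strictly, along solutions in
$R \setminus \{\eta\}$. Together with Lemma \ref{lem:quadrant}, this shows that
a solution starting in $Q^-(\eta)$ remains in $Q^-(\eta)$ and in the compact
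rectangle $K = \{x \in R : L(x) \ge L(x(0))\}$. It therefore exists for all
$u \ge 0$, and it converges to $\eta$ by Lemma \ref{lem:lasalle}.

The points \eqref{eq:family} satisfy $h_i(x_i) < 1 < E(\eta) = h_i(\eta_i)$, so
they belong to $Q^-(\eta)$. On the line $x_1 = 1/(2n_1+4)$ we have
$h_1 < 1 < E$, and so $dx_1/du > 0$. Hence no flow line meets this line twice.

\vskip .1cm
(ii) Fix $\rho$ with $\xi_1/\xi_2 < \rho < 1/\xi_2$, and consider the closed
triangle
\[
T = \{ x : \ x_1 \ge \xi_1, \ \ x_2 \le \xi_2, \ \ x_1 \le \rho\, x_2 \} \subset (0,1)^2 .
\]
It has a right angle at $\xi$. Its vertical leg lies in $\partial Q^-(\xi)$, its
horizontal leg lies in $\partial Q^+(\xi)$, and its hypotenuse $\Sigma$ lies on
the line $x_1 = \rho\, x_2$. On $T \setminus \{\xi\}$ we have
$h_1(x_1) \ge h_1(\xi_1) = h_2(\xi_2) \ge h_2(x_2)$, with at least one
inequality strict. Therefore
\begin{equation}\label{eq:ratio}
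\frac{d}{du} \ln \frac{x_2}{x_1} = h_1(x_1) - h_2(x_2) > 0
\qquad \text{on } T \setminus \{\xi\}.
\end{equation}

Let $\Sigma^{\pm}$ be the set of points of $\Sigma$ whose solutions meet
$Q^{\pm}(\xi)$ at some time $u > 0$. These two sets are open in $\Sigma$ by
continuous dependence. By Lemma \ref{lem:quadrant} they are disjoint, and each
contains an endpoint of $\Sigma$. Since $\Sigma$ is connected, some
$z \in \Sigma$ belongs to neither.

The solution starting at $z$ never meets a leg of $T$, again by Lemma
\ref{lem:quadrant}. By \eqref{eq:ratio} it cannot leave $T$ through $\Sigma$. So
it stays in $T$ for all $u \ge 0$, and Lemma \ref{lem:lasalle} with
$L = x_2/x_1$ shows that it converges to $\xi$.

The same argument with the indices interchanged gives a second solution, which
stays in a triangle meeting $T$ only at $\xi$. The two solutions have no point
in common for $u \ge 0$, so they lie on different flow lines.
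\end{proof}

\begin{remark}
Although we do not need it, the function $\phi$ also determines the linear type
of the Einstein points. Each $\gamma_i$ is positive, increasing, and convex on
$(0, 2n_i+1)$, so $\phi$ is strictly convex and $\phi'(s_-) < 0 < \phi'(s_+)$.
At an Einstein point $\gamma(s)$ put $w_i = \partial_i E / h_i' > 0$ and
$m_i = x_i h_i' > 0$. Then $\phi'(s) = w_1 + w_2 - 1$, and the Jacobian
$\mathcal L$ of \eqref{eq:ode} satisfies
\[
\det \mathcal L = - m_1 m_2\, \phi'(s), \qquad
\tr \mathcal L = m_1(w_1 - 1) + m_2(w_2 - 1).
\]
Thus $\eta$ is a sink and $\xi$ is a saddle, as was first shown in \cite{LW20}.
In particular, by the stable manifold theorem, the two flow lines in (ii) are
the only nonconstant ones converging to $\xi$.
\end{remark}

\section{\bf Asymptotics and curvature of the ancient solutions}\label{sec:geom}

Let $N = \dim \bar P$. A metric on $\bar P$ is {\em $\kappa$-noncollapsed at all
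scales} if every ball $B$, of any radius $r$, on which $|\Rm| \le r^{-2}$
satisfies $\Vol B \ge \kappa r^N$. This condition is scale invariant. When it
holds at each time of a flow with the same $\kappa$, it implies the version
formulated with parabolic balls.

\begin{theorem}\label{thm:geom}
Let $x(u)$, $u \ge 0$, be a solution of \eqref{eq:ode} in $(0,1)^2$ which
converges to an Einstein point $p \in (0,1)^2$. Set
\[
a(u) = \exp \int_0^u E(x(v))\, dv, \qquad \tau(u) = \frac14 \int_0^u a(v)\, dv .
\]
Then $\bar g(\tau) = a\, G_x$ is a backwards Ricci flow defined for all
$\tau \ge 0$, and

\noindent {\rm (i)} $\tau^{-1} \bar g(\tau)$ converges smoothly to the Einstein
metric $g_p = 4E(p)\, G_p$ as $\tau \to \infty$;

\noindent {\rm (ii)} $\Rc_{\bar g(\tau)} > 0$, and
$|\Rm_{\bar g(\tau)}| \le C/(1+4\tau)$ for some constant $C$;

\noindent {\rm (iii)} there is a $\kappa > 0$ such that every $\bar g(\tau)$ is
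$\kappa$-noncollapsed at all scales.
\end{theorem}

\begin{proof}
Since $a \ge 1$, the function $\tau(u)$ is a diffeomorphism of $[0,\infty)$, and
\eqref{eq:flow} holds by construction.

(i) We have $da/d\tau = 4E(x) \to 4E(p)$, so $a/\tau \to 4E(p)$. Moreover
$G_{x(u)} \to G_p$ smoothly, because $G_x$ depends smoothly on $x$.

(ii) The set $K = \{x(u) : u \ge 0\} \cup \{p\}$ is a compact subset of
$(0,1)^2$. On $(0,1)^2$ the functions $E$ and $h_i$ are positive, so $G_x$ has
positive Ricci curvature by Lemma \ref{lem:ricci}. In particular its curvature
tensor vanishes nowhere. As $\bar P \times K$ is compact, there are constants
$r_0, C > 0$ with
\begin{equation}\label{eq:bounds}
r_0^{-2} \le |\Rm_{G_x}| \le C \qquad \text{on } \bar P, \text{ for all } x \in K .
\end{equation}
Since $da/d\tau \ge 4$, we get
$|\Rm_{\bar g(\tau)}| \le C/a \le C/(1+4\tau)$.

(iii) By scale invariance it suffices to treat the metrics $G_x$ with
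$x \in K$. By the lower bound in \eqref{eq:bounds}, only radii $r \le r_0$ need
to be considered. On the closed manifold $(\bar P, G_p)$, balls of radius
$r \le r_0$ have volume at least $\kappa_0 r^N$ for some $\kappa_0 > 0$. Choose
$D \ge 1$ with $D^{-2} G_p \le G_x \le D^2 G_p$ for all $x \in K$. A $G_x$-ball
of radius $r \le r_0$ contains a $G_p$-ball of radius $r/D$, so its
$G_x$-volume is at least $D^{-2N} \kappa_0\, r^N$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem \ref{thm:geom} to the solutions with initial points
\eqref{eq:family} and to the two solutions of Theorem \ref{thm:lines}(ii), and
put $g(t) = \bar g(-t)$. This gives ancient Ricci flows with the stated limits
and curvature properties. The limits $g_\eta$ and $g_\xi$ are not proportional
because $\eta \ne \xi$. The family in (i) is continuous in $\lambda$ by
continuous dependence on initial data. No $g(t)$ is Einstein, since $x(u)$ is
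never an Einstein point. Finally, time translations and parabolic rescalings do
not change the flow line of \eqref{eq:ode} on which a Ricci flow lies, so the
flows are pairwise distinct by Theorem \ref{thm:lines}.
\end{proof}

\end{document}
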